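\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mr}[theorem]{Main Result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Angle Sums of Lines via the Equilibrium Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A 1959 conjecture of Fejes T\'oth, in its integral form, predicts that two independent, identically distributed lines in $\R^d$ make an expected angle of at most $\frac{\pi}{2}(1-\frac1d)$. The best bound in the literature for general $d$, due to Bilyk and Matzke, is $\frac\pi2(1-\frac cd)$ with $c=0.8785\ldots$. We prove the bound with $c=13/14=0.9285\ldots$ in every dimension. This improves the known estimate for all $d\ge4$ and removes about two fifths of the gap, but it does not prove the conjecture. The argument studies the potential that an extremal measure generates through the distance kernel of projective space. It combines the minimum property of this potential, at points off the support, with an explicit inequality for triples of lines. We also show that for $d\geq 8$ no linear programming bound of Delsarte type attains the constant $13/14$, and that such bounds stay below $0.8787$ as $d\to\infty$.
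\end{abstract}

\section{Introduction}

The problem of spreading points over a space so as to maximize their mean distance goes back to the beginnings of distance geometry. On the round sphere it is well understood, because the distance is a kernel of negative type. On real projective space, where points are lines and distances are angles, the kernel is indefinite as soon as the lines have three dimensions to move in. Fejes T\'oth \cite{FT} conjectured that the sum of the non-obtuse angles between $N$ lines is largest when the lines are distributed as evenly as possible over the axes of an orthonormal basis.\footnote{He stated the conjecture in $\R^3$. See \cite{BM} for the statement in general dimension.}

We study the leading term in $N$. Define $c_d$ by
\[
\max_{\mu}\iint \arccos|x\cdot y|\,d\mu(x)\,d\mu(y)=\frac\pi2\Big(1-\frac{c_d}{d}\Big),
\]
where $\mu$ ranges over the Borel probability measures on the unit sphere $\Sp\subset\R^d$. An orthonormal basis shows that $c_d\le1$. The integral form of the conjecture is the assertion $c_d=1$, which is equivalent to the discrete conjecture for all $N$ divisible by $d$. This paper does not reach that value. Its purpose is to prove a dimension-free lower bound on $c_d$ that lies beyond the range of the linear programming method.

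The idea is to use the potential of an extremal measure. Two nearby lines in the support determine a third line, their exterior bisector, which need not lie in the support. Extremality forces the measure to have a definite amount of potential on that line. The mass that supplies this potential offsets the gain from the small angle between the first two lines. We make this accounting precise by an inequality for triples.

\subsection{Prior Work}

In \cite{FT}, Fejes T\'oth settled the case of at most six lines in $\R^3$ and proved that $c_3\ge3/5$. Fodor, V\'igh and Zarn\'ocz \cite{FVZ} raised this to $c_3\ge 3/4$. The planar case is solved, so that $c_2=1$; see \cite{FVZ,BM}. Recently, Ben-Av, Chen, Goldberger and Okoudjou \cite{BCGO} settled the case of seven lines in $\R^3$, by applying first-order and convexity arguments to an extremal configuration.

In \cite{BM}, Bilyk and Matzke compared the angle with a quadratic function of the inner product and obtained
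\[
c_d\ \ge\ \frac{69}{25\pi}=0.8785\ldots\qquad\text{for all } d.
\]
To our knowledge this is the best bound in the literature for each $d\ge4$. The optimal constant in their pointwise comparison is the Goemans--Williamson constant \cite{GW}. For $d=3$, Gorbachev and Lepetkov \cite{GL} used the Delsarte method to bound the mean angle by $1.08326$, which gives $c_3>0.9311$. They also showed that this method cannot prove the conjecture in $\R^3$. Powers of the angle have been studied by Lim and McCann \cite{LM1,LM2} and by Bilyk, Matzke and Nathe \cite{BMN}.

Our proof draws on three existing ideas. The first is the equilibrium condition for distance integrals, which is classical in potential theory \cite{Bj} and underlies the Motzkin--Straus proof of Tur\'an's theorem \cite{MS}. The second is the use of kernels that are positive definite once a base point is fixed. These were introduced for spherical codes by Bachoc and Vallentin \cite{BV} and applied to energies on projective space by Cohn and Woo \cite{CW}. The third is to combine such positivity with variational conditions satisfied by an extremizer, as in Razborov's differential method \cite{R}. The new ingredients are the test at the exterior bisector and the resulting inequality for triples.

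\subsection{Results}

In Section \ref{sec:kernel} we define the angle kernel and record the equilibrium condition. Section \ref{sec:triangles} contains two estimates from spherical geometry, which replace trigonometric quantities by polynomials in the side lengths of a triangle. In Section \ref{sec:three} we prove the inequality for triples and deduce a constraint on the distribution of angles in any extremal measure. Write $\rho(x,y)=\frac2\pi\arccos|x\cdot y|$.

\begin{mr}[Theorem \ref{thm:cubic}]
Let $\mu$ maximize the mean angle on $\Sp$. Then
\[
\iint(1-\rho)(1-16\rho+32\rho^2)\,d\mu\,d\mu\ \ge\ 0 .
\]
\end{mr}

In Section \ref{sec:bounds} we combine this constraint with the frame bound.

\begin{mr}[Theorem \ref{thm:main}]
For every $d\ge2$ we have $c_d\ge 13/14$. Consequently, any $N$ lines through the origin of $\R^d$, with pairwise angles $\theta_{ij}\in[0,\pi/2]$, satisfy
\[
\sum_{i<j}\theta_{ij}\ \le\ \frac{\pi}{4}\Big(1-\frac{13}{14d}\Big)N^2 .
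\]
\end{mr}

This is an improvement for every $d\ge4$. For $d=3$ it is slightly weaker than the bound of \cite{GL}. The same section shows that extremal measures are approximately isotropic (Corollary \ref{cor:iso}), and gives a lower bound on the rank of a correlation matrix (Corollary \ref{cor:rank}).

Finally, Section \ref{sec:lp} shows that in high dimensions the improvement cannot be obtained by refining the approach of \cite{BM,GL}.

\begin{mr}[Theorem \ref{thm:lp}]
For $d\ge8$, every Delsarte bound\footnote{See Definition \ref{def:lp}.} on $c_d$ is smaller than $13/14$. As $d\to\infty$, all such bounds are at most $3-\frac32\sqrt2+o(1)=0.87867\ldots+o(1)$.
\end{mr}

\section{The Angle Kernel}\label{sec:kernel}

We begin by fixing notation. Throughout, $d\geq 2$.

\begin{definition}
For $x,y\in\Sp$, let $\ell(x,y)=\frac2\pi\arccos(x\cdot y)\in[0,2]$ be the normalized spherical distance. Then $\rho=\min\{\ell,2-\ell\}\in[0,1]$ is the normalized distance between the lines spanned by $x$ and $y$. The \emph{angle kernel} is
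\[
K(x,y)=1-\rho(x,y)=\tfrac2\pi\arcsin|x\cdot y| .
\]
\end{definition}

\begin{convention}
For a number $p\in[0,1]$ we write $\bar p=1-p$.
\end{convention}

\begin{definition}
The \emph{potential} and the \emph{energy} of a Borel probability measure $\mu$ on $\Sp$ are
\[
U^\mu(x)=\int K(x,y)\,d\mu(y),\qquad I(\mu)=\int U^\mu\,d\mu .
\]
An \emph{equilibrium measure} is a probability measure of least energy.
\end{definition}

Equilibrium measures exist because $K$ is continuous and $\Sp$ is compact. They are exactly the measures that maximize the mean angle, and their energy is $c_d/d$. This energy is positive, since $K\ge0$ and $K$ is positive near the diagonal.

\begin{lemma}\label{lem:eq}
Let $\mu$ be an equilibrium measure. Then $U^\mu(x)\ge I(\mu)$ for every $x\in\Sp$, with equality for $\mu$-almost every $x$.
\end{lemma}

\begin{proof}
For $0\le\varepsilon\le1$, the measure $(1-\varepsilon)\mu+\varepsilon\delta_x$ has energy
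\[
(1-\varepsilon)^2I(\mu)+2\varepsilon(1-\varepsilon)U^\mu(x)+\varepsilon^2 .
\]
The derivative at $\varepsilon=0$ must be nonnegative, which gives the inequality. Equality holds almost everywhere because $U^\mu$ has mean $I(\mu)$.
\end{proof}

The dimension will enter only through the following well-known frame bound; see \cite{W} or \cite{BM}.

\begin{lemma}\label{lem:frame}
Let $\mu$ be a probability measure on $\Sp$ and let $S=\int xx^T d\mu(x)$. Then
\[
\iint(x\cdot y)^2\,d\mu\,d\mu=\frac1d+\Big\|S-\frac1d\,\mathrm{Id}\Big\|_F^2\ \ge\ \frac1d .
\]
\end{lemma}

\begin{proof}
The left side is $\tr S^2$, and $\tr S=1$.
\end{proof}

We now attach two objects to a pair of lines.

\begin{definition}\label{def:VW}
Let $x,y\in\Sp$ and $p=\rho(x,y)$. Suppose that $0<p<1$, and let $y'\in\{y,-y\}$ be the vector with $x\cdot y'>0$. The \emph{exterior bisector} of the pair is
\[
u(x,y)=\frac{x-y'}{|x-y'|}.
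\]
Let $\tau$ be the unit tangent vector at $x$ of the shortest arc from $x$ to $y'$. We define
\[
V(x,y)=p\,\bar p\;\tau\in\R^d,\qquad W(x,y;z)=p\;K\big(u(x,y),z\big)\quad(z\in\Sp).
\]
If $p\in\{0,1\}$, we set $V(x,y)=0$ and $W(x,y;z)=0$.
\end{definition}

These are bounded Borel functions. The numbers $W(x,y;z)$ and $V(x,y)\cdot V(x,z)$ do not change when any of $x,y,z$ is replaced by its negative. Moreover, $W$ is symmetric in $x$ and $y$.

\section{Triangle Estimates}\label{sec:triangles}

In this section we bound $W$ and the products of the vectors $V$ in terms of side lengths. We first work on the sphere. The following lemma is the hinge comparison for nonnegative curvature.

\begin{lemma}\label{lem:hinge}
Let $x,y,z\in\Sp$ with $p=\ell(x,y)\le1$ and $q=\ell(x,z)\le1$. Then
\[
2\,V(x,y)\cdot V(x,z)\ \le\ \bar p\,\bar q\,\big(p^2+q^2-\ell(y,z)^2\big).
\]
\end{lemma}

\begin{proof}
Write $y=\exp_x(\frac\pi2p\tau)$ and $z=\exp_x(\frac\pi2q\tau')$ with unit tangent vectors $\tau,\tau'$. Then $V(x,y)=p\bar p\,\tau$ and $V(x,z)=q\bar q\,\tau'$, including when $p$ or $q$ equals $0$ or $1$. The exponential map of the unit sphere is $1$-Lipschitz, so
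\[
\ell(y,z)^2\le|p\tau-q\tau'|^2=p^2+q^2-2pq\;\tau\cdot\tau' .
\]
Multiplying by $\bar p\bar q$ gives the claim.
\end{proof}

\begin{lemma}\label{lem:bisector}
Let $x,y,z\in\Sp$ with $p=\ell(x,y)\le1$. Put $q=\ell(x,z)$ and $r=\ell(y,z)$, and suppose that $q+r\le2$. Then
\[
2\,W(x,y;z)\ \le\ |q^2-r^2| .
\]
\end{lemma}

\begin{proof}
We may assume that $0<p<1$. Set
\[
\beta=\tfrac\pi4p,\qquad\sigma=\tfrac\pi4(q+r),\qquad\lambda=|q-r|/p .
\]
The triangle inequality and the hypothesis give $0\le\lambda\le1$ and $0<\beta\le\sigma\le\pi/2$. Since $|x-y|=2\sin\beta$, we have
\[
|u(x,y)\cdot z|=\frac{|\cos(\pi q/2)-\cos(\pi r/2)|}{2\sin\beta}=\sin\sigma\;\frac{\sin(\lambda\beta)}{\sin\beta}.
\]
For $0<\lambda\leq1$, the function $s\mapsto\sin(\lambda s)/\sin s$ is nondecreasing on $(0,\pi/2]$. Indeed, its logarithmic derivative $\lambda\cot(\lambda s)-\cot s$ is nonnegative because $s\cot s$ is decreasing. Hence $|u(x,y)\cdot z|\le\sin(\lambda\sigma)$, and this also holds for $\lambda=0$. Therefore
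\[
K\big(u(x,y),z\big)\le\frac2\pi\lambda\sigma=\frac{|q^2-r^2|}{2p}. \qedhere
\]
\end{proof}

There are two kinds of triangles in projective space.

\begin{definition}
A triple $x,y,z\in\Sp$ is \emph{coherent} if $(x\cdot y)(y\cdot z)(z\cdot x)\ge0$, and \emph{incoherent} otherwise. This depends only on the three lines.
\end{definition}

\begin{prop}\label{prop:triangles}
Let $x,y,z\in\Sp$, and put $p=\rho(x,y)$, $q=\rho(x,z)$ and $r=\rho(y,z)$.
\begin{enumerate}
\item If the triple is coherent, then
\[
2\,V(x,y)\cdot V(x,z)\le\bar p\bar q\,(p^2+q^2-r^2),\qquad 2\,W(x,y;z)\le|q^2-r^2| .
\]
\item If the triple is incoherent, then $p+q+r\ge2$, and
\begin{align*}
2\,V(x,y)\cdot V(x,z)&\le\bar p\bar q\,(p^2+q^2-r^2)-4\bar p\bar q\bar r,\\
2\,W(x,y;z)&\le|q^2-r^2|+4\min\{\bar q,\bar r\}.
\end{align*}
\end{enumerate}
\end{prop}

\begin{proof}
In the coherent case we can change signs so that all three inner products are nonnegative. Then $\ell=\rho$ on each pair, and Lemmas \ref{lem:hinge} and \ref{lem:bisector} apply directly.

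In the incoherent case, choose signs so that $x\cdot y>0$ and $x\cdot z>0$. Then $y\cdot z<0$, so $\ell(y,z)=2-r$. The triangle inequality gives $2-r\le p+q$. Since $(2-r)^2=r^2+4\bar r$, Lemma \ref{lem:hinge} gives the first estimate.

The second estimate is symmetric in $x$ and $y$, so we may assume that $q\le r$. Then $q+(2-r)\le2$, and Lemma \ref{lem:bisector} gives
\[
2\,W(x,y;z)\le(2-r)^2-q^2=r^2-q^2+4\bar r. \qedhere
\]
\end{proof}

\section{The Three-Point Inequality}\label{sec:three}

This section is devoted to the following property of equilibrium measures.

\begin{theorem}\label{thm:cubic}
Every equilibrium measure $\mu$ satisfies
\[
\iint(1-\rho)(1-16\rho+32\rho^2)\,d\mu\,d\mu\ \ge\ 0 .
\]
\end{theorem}

We obtain it by integrating a nonnegative function of three lines.

\begin{definition}
Let $w(p)=1-7p+23p^2$. For $x,y,z\in\Sp$, with $p=\rho(x,y)$, define
\[
\Phi(x,y,z)=\bar p\,w(p)\big(K(x,z)+K(y,z)\big)-18\,\bar p^{\,2}\,W(x,y;z)-28\,V(x,y)\cdot V(x,z),
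\]
and put $F(x,y,z)=\Phi(x,y,z)+\Phi(y,z,x)+\Phi(z,x,y)$.
\end{definition}

The function $F$ is symmetric in its three arguments. Its polynomial counterpart is defined as follows.

\begin{definition}\label{def:G}
Let $B(p,q,r)=2-7p-7q+9p^2+9q^2+14r^2$. For $p\le q\le r$, put
\begin{align*}
G(p,q,r)={}&\bar p\bar q\,B(p,q,r)+\bar p\bar r\,B(p,r,q)+\bar q\bar r\,B(q,r,p)\\
&-9\big[\bar p^{\,2}(r^2-q^2)+\bar q^{\,2}(r^2-p^2)+\bar r^{\,2}(q^2-p^2)\big].
\end{align*}
\end{definition}

\begin{lemma}\label{lem:FG}
Let $p\le q\le r$ be the three $\rho$-distances of a triple $x,y,z$. If the triple is coherent, then $F\ge G(p,q,r)$. If it is incoherent, then $F\ge G(p,q,r)-36\,\bar r\,(q-p)^2$.
\end{lemma}

\begin{proof}
The terms of $F$ involving $w$ add up to
\[
\bar p\bar q\,\big(w(p)+w(q)\big)+\bar p\bar r\,\big(w(p)+w(r)\big)+\bar q\bar r\,\big(w(q)+w(r)\big).
\]
We also have $w(p)+w(q)-14(p^2+q^2-r^2)=B(p,q,r)$. Applying Proposition \ref{prop:triangles}(1) at each vertex and each side gives $F\ge G$ for a coherent triple.

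For an incoherent triple, Proposition \ref{prop:triangles}(2) and the ordering $\bar p\ge\bar q\ge\bar r$ give
\begin{align*}
F-G&\ge168\,\bar p\bar q\bar r-36\big(\bar p^{\,2}\bar r+\bar q^{\,2}\bar r+\bar r^{\,2}\bar q\big)\\
&\ge\bar r\,\big(96\,\bar p\bar q-36\,\bar p^{\,2}\big).
\end{align*}
Put $b=q-p$, so that $\bar p=\bar q+b$. The last bracket equals $60\bar q^{\,2}+24\bar q\,b-36b^2$, which is at least $-36b^2$.
\end{proof}

It remains to estimate $G$ on the set of possible side lengths.

\begin{lemma}\label{lem:G}
Suppose that $0\le p\le q\le r\le1$ and $r\le p+q$. Then $G(p,q,r)\ge0$. If in addition $p+q+r\ge2$, then $G(p,q,r)\ge36\,\bar r\,(q-p)^2$.
\end{lemma}

\begin{proof}
Introduce the nonnegative variables
\[
a=r-q,\qquad b=q-p,\qquad c=p+q-r,\qquad t=1-r .
\]
Then
\begin{gather*}
p=a+c,\qquad q=a+b+c,\qquad r=2a+b+c,\qquad 1=2a+b+c+t,\\
\bar p=a+b+t,\qquad\bar q=a+t,\qquad\bar r=t .
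\end{gather*}
We use the expression for $1$ to make every polynomial homogeneous. This gives
\begin{align*}
B(p,q,r)&=54a^2+54ab+18b^2+58ac+29bc+20c^2-(6a+3b+10c)t+2t^2,\\
B(p,r,q)&=25a^2+37ab+18b^2+41ac+29bc+20c^2-(13a+3b+10c)t+2t^2,\\
B(q,r,p)&=25a^2+13ab+6b^2+41ac+12bc+20c^2-(13a+10b+10c)t+2t^2,
\end{align*}
as well as
\[
r^2-q^2=a(3a+2b+2c),\qquad q^2-p^2=b(2a+b+2c).
\]
Substituting into Definition \ref{def:G} and collecting powers of $t$, we obtain
\begin{equation}\label{eq:G}
G=t\,C+ac\,(a+b)(22a+11b+20c),
\end{equation}
where
\begin{equation}\label{eq:C}
\begin{aligned}
C={}&6t^3-(24a+12b+30c)\,t^2+(14a^2-4ab+18b^2+64ac+14bc+60c^2)\,t\\
&+44a^3+66a^2b+94ab^2+36b^3+(116a^2+116ab+58b^2)\,c+(80a+40b)\,c^2 .
\end{aligned}
\end{equation}
In particular, $G\ge tC$.

For the first claim we use the identity
\begin{align*}
2C={}&3(a+b+t)(2t-5a-3b-5c)^2\\
&+t\,(13a^2-2ab+45b^2+38ac-2bc+45c^2)\\
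&+a\,(13a^2-33ab+71b^2)+c\,(82a^2-8ab+26b^2)\\
&+45b^3+85ac^2+5bc^2 .
\end{align*}
The bracket on the second line is nonnegative because $2ab\le a^2+b^2$ and $2bc\le b^2+c^2$. The two quadratic forms on the third line are positive definite, since $33^2<4\cdot13\cdot71$ and $8^2<4\cdot82\cdot26$. Hence $C\ge0$.

For the second claim, note that $p+q+r=2r+c$, so the extra hypothesis says that $c\ge2t$. Subtract $36b^2=36b^2(2a+b+c+t)$ from \eqref{eq:C} and discard nonnegative terms. This leaves
\begin{align*}
C-36b^2\ \ge\ {}&t\,(14a^2-4ab-18b^2)+22b^2c\\
&+t\,\big[(64a+14b+60c)\,c-(24a+12b+30c)\,t\big].
\end{align*}
The square bracket is nonnegative because $c\ge t$. Since $22b^2c\ge44b^2t$, we conclude that
\[
C-36b^2\ge t\,(14a^2-4ab+26b^2)\ge0 .
\]
Thus $G\ge 36tb^2$, as required.
\end{proof}

\begin{prop}\label{prop:F}
We have $F(x,y,z)\ge0$ for all $x,y,z\in\Sp$.
\end{prop}

\begin{proof}
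The three distances satisfy $r\le p+q$, because $\rho$ is a metric on lines. For an incoherent triple they also satisfy $p+q+r\ge2$, by Proposition \ref{prop:triangles}. Now combine Lemmas \ref{lem:FG} and \ref{lem:G}.
\end{proof}

\begin{remark}
By \eqref{eq:G}, the polynomial $G$ vanishes when $c=t=0$, that is, for side lengths $(p,1-p,1)$. These are the triples consisting of two orthogonal lines and a third line in their plane. The coefficients in $\Phi$ were chosen to give equality on this family.
\end{remark}

We can now prove the theorem.

\begin{proof}[Proof of Theorem \ref{thm:cubic}]
Write $I=I(\mu)>0$. We integrate the three terms of $\Phi$ against $\mu\otimes\mu\otimes\mu$, with $p=\rho(x,y)$.

By Lemma \ref{lem:eq}, for $\mu\otimes\mu$-almost every pair $(x,y)$,
\[
\int\big(K(x,z)+K(y,z)\big)\,d\mu(z)=U^\mu(x)+U^\mu(y)=2I .
\]
Next we apply the same lemma at the exterior bisector. If $0<p<1$, then
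\[
\bar p^{\,2}\int W(x,y;z)\,d\mu(z)=p\,\bar p^{\,2}\;U^\mu\big(u(x,y)\big)\ \ge\ p\,\bar p^{\,2}\,I .
\]
If $p\in\{0,1\}$, the first and last expressions both vanish. Finally,
\[
\iiint V(x,y)\cdot V(x,z)\,d\mu\,d\mu\,d\mu=\int\Big|\int V(x,y)\,d\mu(y)\Big|^2d\mu(x)\ \ge\ 0 .
\]
Together with Proposition \ref{prop:F}, these three facts give
\[
0\ \le\ \iiint F\ =\ 3\iiint\Phi\ \le\ 6I\iint\bar p\,\big(w(p)-9p\bar p\big)\,d\mu\,d\mu .
\]
Since $w(p)-9p\bar p=1-16p+32p^2$, the theorem follows.
\end{proof}

\section{Bounds on Angle Sums}\label{sec:bounds}

We now turn Theorem \ref{thm:cubic} into a bound on the mean angle.

\begin{theorem}\label{thm:main}
Every Borel probability measure $\mu$ on $\Sp$ satisfies $I(\mu)\ge\frac{13}{14d}$. Equivalently, $c_d\ge13/14$. In particular, any $N$ lines in $\R^d$ satisfy
\[
\sum_{i<j}\theta_{ij}\ \le\ \frac\pi4\Big(1-\frac{13}{14d}\Big)N^2 .
\]
\end{theorem}

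The proof needs one inequality in a single variable.

\begin{lemma}\label{lem:one}
For $0\le p\le1$,
\[
\cos^2\frac{\pi p}{2}+\frac1{16}\,\bar p\,(1-16p+32p^2)\ \le\ \frac{14}{13}\,\bar p .
\]
\end{lemma}

\begin{proof}
Since $\frac{14}{13}-\frac1{16}=1+\frac3{208}$, the claim reads
\[
\cos^2\frac{\pi p}2-\bar p^{\,2}(1+2p)\le\frac3{208}\,\bar p .
\]
Put $s=1-2p\in[-1,1]$, $\phi(s)=\sin(\pi s/2)$ and $H(s)=(3s-s^3)/2$. The claim becomes
\begin{equation}\label{eq:one}
\phi(s)-H(s)\le\frac3{208}(1+s).
\end{equation}

The polynomial $H$ is the Hermite interpolant of $\phi$ at the nodes $-1,-1,0,1,1$. The remainder formula gives
\[
\phi(s)-H(s)=\frac{\phi^{(5)}(\xi)}{5!}\,s(1-s^2)^2
\]
for some $\xi\in[-1,1]$. As $\phi^{(5)}\ge0$ on $[-1,1]$, this proves \eqref{eq:one} for $s\le0$.

Similarly, $H(s)+\frac{\pi-3}2s(1-s^2)^2$ is the Hermite interpolant at the nodes $-1,-1,0,0,0,1,1$. Its remainder is $\frac{\phi^{(7)}(\xi)}{7!}s^3(1-s^2)^2$, and $\phi^{(7)}\le0$ on $[-1,1]$. Hence, for $0\le s\le1$,
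\[
\frac{\phi(s)-H(s)}{1+s}\le\frac{\pi-3}{2}\;s(1-s)^2(1+s).
\]
The derivative of $s(1-s)^2(1+s)$ is $(s-1)(4s^2+s-1)$. Its maximum on $[0,1]$ is therefore attained at $s=(\sqrt{17}-1)/8$, and equals $0.2017\ldots$. The right side is thus less than
\[
0.071\cdot0.202<0.0144<\frac{3}{208}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\mu$ is an equilibrium measure. With $p=\rho(x,y)$ we have $\cos^2(\pi p/2)=(x\cdot y)^2$ and $\bar p=K(x,y)$. Integrating Lemma \ref{lem:one} and applying Theorem \ref{thm:cubic} gives
\begin{equation}\label{eq:frame}
\iint(x\cdot y)^2\,d\mu\,d\mu\ \le\ \frac{14}{13}\,I(\mu).
\end{equation}
By Lemma \ref{lem:frame}, the left side is at least $1/d$.

For the statement about $N$ lines, take the average of the point masses at unit vectors spanning them. Its mean angle is $\frac2{N^2}\sum_{i<j}\theta_{ij}$.
\end{proof}

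The proof also gives information about the extremal measures.

\begin{cor}\label{cor:iso}
Let $\mu$ be an equilibrium measure, and let $\lambda_1,\dots,\lambda_d$ be the eigenvalues of $d\int xx^Td\mu(x)$. Then
\[
\frac1d\sum_{i=1}^d(\lambda_i-1)^2\le\frac1{13}.
\]
\end{cor}

\begin{proof}
An orthonormal basis shows that $I(\mu)\le1/d$. By Lemma \ref{lem:frame} and \eqref{eq:frame},
\[
\frac1d+\frac1{d^2}\sum_i(\lambda_i-1)^2\le\frac{14}{13d}. \qedhere
\]
\end{proof}

The next corollary is an analogue of the Caro--Wei bound for independent sets \cite{AS}, with rank in place of independence number.

\begin{cor}\label{cor:rank}
Let $A$ be a real positive semidefinite $N\times N$ matrix with unit diagonal. Then
\[
\operatorname{rank}A\ \ge\ \frac{13}{14}\sum_{i=1}^N\Big(\frac2\pi\sum_{j=1}^N\arcsin|A_{ij}|\Big)^{-1}.
\]
\end{cor}

\begin{proof}
Let $d=\operatorname{rank}A$. If $d=1$, the sum on the right equals $1$, so assume $d\ge2$. Write $A$ as the Gram matrix of $x_1,\dots,x_N\in\Sp$. Put $K_{ij}=K(x_i,x_j)$, $m_i=(\sum_jK_{ij})^{-1}$ and $m=\sum_im_i$. Applying Theorem \ref{thm:main} to $m^{-1}\sum_im_i\delta_{x_i}$ gives
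\[
\frac{13}{14d}\,m^2\le\sum_{i,j}m_im_jK_{ij}\le\sum_{i,j}\frac{m_i^2+m_j^2}{2}\,K_{ij}=m. \qedhere
\]
\end{proof}

\section{Limits of Linear Programming}\label{sec:lp}

In this section we compare Theorem \ref{thm:main} with the method of \cite{BM,GL}. Let $Q_k$ be the Gegenbauer polynomial of degree $k$ for $\Sp$, normalized so that $Q_k(1)=1$. We use three standard facts. By Schoenberg's theorem \cite{S}, each kernel $Q_k(x\cdot y)$ is positive semidefinite on $\Sp$. In addition,
\[
Q_2(t)=\frac{dt^2-1}{d-1},\qquad Q_{2k}(0)=(-1)^k\prod_{j=0}^{k-1}\frac{2j+1}{d-1+2j}.
\]

\begin{definition}\label{def:lp}
Let $a_0>0$, and let $a_1,a_2,\ldots\ge0$ be summable. Suppose that
\begin{equation}\label{eq:lp}
\sum_{k\ge0}a_kQ_{2k}(t)\le\frac2\pi\arcsin|t|\qquad\text{for }-1\le t\le1 .
\end{equation}
Then $I(\mu)\ge a_0$ for every $\mu$, so $c_d\ge da_0$. We call $da_0$ a \emph{Delsarte bound} on $c_d$.\footnote{Odd degrees give nothing more, since they can be removed by averaging over $t$ and $-t$.}
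\end{definition}

\begin{theorem}\label{thm:lp}
Let $d\ge3$, and put
\[
\varepsilon_d=\frac{15}{(d+1)(d+3)},\qquad\sigma_d=(4-2\sqrt2)\,\frac{3d+1}{4d}.
\]
Every Delsarte bound on $c_d$ is at most $\varepsilon_d+(1-\varepsilon_d)\sigma_d$. This number is less than $13/14$ for $d\ge8$, and it tends to $3-\frac32\sqrt2$ as $d\to\infty$.
\end{theorem}

\begin{proof}
Let $R=\sum_{k\ge2}a_k$. We evaluate \eqref{eq:lp} at three points. At $t=1$ it gives
\begin{equation}\label{eq:t1}
a_0+a_1+R\le1 .
\end{equation}

The numbers $Q_{2k}(0)$ alternate in sign and decrease in absolute value. Hence, for $k\ge2$, we have $Q_{2k}(0)\ge Q_6(0)=-\varepsilon_d/(d-1)$. At $t=0$ we therefore get $(d-1)a_0\le a_1+\varepsilon_dR$. Combined with \eqref{eq:t1}, this gives
\begin{equation}\label{eq:t0}
da_0\le\varepsilon_d+(1-\varepsilon_d)(a_0+a_1).
\end{equation}

Now take $t=\cos(\pi/8)$, where the right side of \eqref{eq:lp} is $3/4$. There are $d$ unit vectors in $\R^d$ whose pairwise inner products all equal $t$. Summing $Q_{2k}$ over all ordered pairs of these vectors gives $d+d(d-1)Q_{2k}(t)\ge0$. Thus $Q_{2k}(t)\ge-1/(d-1)$, and
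\[
(d-1)a_0+(dt^2-1)a_1-R\le\tfrac34(d-1).
\]
Adding \eqref{eq:t1} yields $a_0+t^2a_1\le(3d+1)/(4d)$. Since $t^{-2}=4-2\sqrt2>1$, it follows that $a_0+a_1\le\sigma_d$. As $\varepsilon_d<1$, inequality \eqref{eq:t0} now gives the stated bound.

This bound equals $1-(1-\varepsilon_d)(1-\sigma_d)$. Both factors are positive and increasing for $d\ge8$. At $d=8$ its value is $0.9281\ldots$, which is less than $13/14=0.9285\ldots$. The limit is immediate.
\end{proof}

The limiting value $0.87867\ldots$ exceeds the constant of \cite{BM} by less than $0.0002$. In high dimensions, therefore, the linear programming method had essentially nothing left to give.

\section{Conclusion}

The equilibrium condition, tested at exterior bisectors, gives $13/14\le c_d\le1$ in every dimension. The conjectured equality $c_d=1$ is not established here.

Several directions remain open:
\begin{itemize}
\item Optimize the certificate. Our weights are polynomials of low degree, and we use a single positive semidefinite kernel, so that the proof can be checked by hand. We have made no claim that $13/14$ is the limit of the method.
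\item Decide whether three points are enough to prove $c_d=1$. A certificate for this would have to be exact on every planar measure invariant under a quarter turn, since all such measures are extremal in $\R^2$.
\item Combine Theorem \ref{thm:cubic} with Gegenbauer polynomials of higher degree to improve the bound in individual low dimensions.
\item Extend the triangle estimates to complex and quaternionic projective spaces, where the sign that distinguishes coherent from incoherent triples becomes a phase.
\end{itemize}

\end{document}
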